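# Deformations of the group algebras of mapping class groups and lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.**
The group algebra of a discrete group can be deformed by twisting with a two-cocycle and, when the group contains complex reflections, by passing to a Hecke algebra. This paper determines whether there are any other deformations for mapping class groups and for irreducible lattices in semisimple Lie groups. We classify all formal deformations for every surface of complexity at least three, and for every irreducible lattice outside the real hyperbolic groups and two groups of rank two. The classification comes from a formula for Hochschild cohomology in a range of degrees. It shows that the group algebra of $PSL_k(\mathbb Z)$ is rigid for $k\ge 4$. For a closed surface there is exactly one parameter in genus at least four, and there are two in genus three.

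## 0. Introduction

The complex group algebra of a finite group has no deformations, and neither does the enveloping algebra of a semisimple Lie algebra. Infinite discrete groups behave differently: quantum tori, affine Hecke algebras and double affine Hecke algebras are all deformations of group algebras. The problem considered here is to find all the deformations, in the sense of Gerstenhaber [Ge], of the algebra $\mathbb C\Gamma$ when $\Gamma$ is a mapping class group or a lattice in a semisimple Lie group.

Two constructions are available.

(a) Every class in $H^2(\Gamma,\mathbb C)$ gives a family of twisted group algebras.

(b) If $\Gamma$ is the fundamental group of an aspherical complex orbifold, Etingof [Et] deforms the order relations of the complex reflections in $\Gamma$ and proves that the resulting Hecke algebra is flat.

Related deformations of Coxeter groups are studied in [ER]. For certain Euclidean crystallographic groups, Hecke algebras are known to exhaust the deformations of a generically twisted group algebra [Ob], [EOR]; see also [Gr]. As far as we know, no such completeness theorem has been available for mapping class groups or for noncocompact lattices of higher rank.

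To prove completeness one must compute $H^2(\Gamma,\mathbb C[\Gamma/Z])$ for every centralizer $Z$ in $\Gamma$. The vanishing theorems for finite dimensional and Hilbert space coefficients do not apply to these modules. For closed aspherical manifolds the computation is an instance of Poincaré duality, familiar from string topology [ACG]. In the noncompact case a dimension count fails, because the centralizer of a nonseparating Dehn twist or of a transvection has the same virtual cohomological dimension as the whole group. In this paper, we

1. Compute the Hochschild cohomology of the mapping class group of a surface of genus $g$ with $s$ punctures in degrees below $3g-3+s$, and classify all deformations when $3g-3+s\ge3$.

2. Show that $HH^i(\mathbb C\Gamma)=H^i(\Gamma,\mathbb C)$ below the real rank for every irreducible lattice $\Gamma$.

3. Compute $HH^2(\mathbb C\Gamma)$ for all irreducible lattices outside four small Lie groups, and classify all deformations when, in addition, the Lie group is not $SO^\circ(k,1)$.

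The main step is to show that, in a range of degrees, a centralizer sees only the part of the curve complex or Tits building which is fixed by its element. In degree two, the elements which contribute are those with a fixed set of codimension two whose centralizer preserves the orientation of the normal plane. This is the condition found for finite linear groups in [Dr] and [RS, Theorem 1.9].

One consequence is that Hecke parameters are rare. They occur for only seven surfaces of complexity at least three, and never for a lattice of real rank at least three.

Two cases are left unfinished. For the four small groups, $HH^2$ can be infinite dimensional. For real hyperbolic lattices containing rotations, we find the first order deformations but do not integrate them. Do they all extend to formal deformations?

## 1. Deformations of group algebras

In this section, we reduce the classification to a property of the boundary of a manifold on which $\Gamma$ acts. The main results are Theorem 1.6, which counts the parameters, and Theorem 1.8, which realizes them. Homology has complex coefficients unless others are shown.

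A *formal deformation* of a $\mathbb C$-algebra $A$ over $R=\mathbb C[[t_1,\dots,t_N]]$ is a topologically free $R$-algebra $\mathcal A$ together with an identification $\mathcal A/(t_1,\dots,t_N)=A$. Its first order terms define the Kodaira–Spencer map $\mathbb C^N\to HH^2(A)$. Call $\mathcal A$ *complete* if every formal deformation of $A$ over $\mathbb C[[t]]$ is equivalent to one obtained from $\mathcal A$ by substituting series in $t\mathbb C[[t]]$ for the $t_j$. The algebra $A$ is *rigid* if all its formal deformations are trivial.

Let $b=\dim H^2(\Gamma,\mathbb C)$, and let $\omega_1,\dots,\omega_b$ be normalized cocycles representing a basis. The *twisted group algebra* is the deformation of $\mathbb C\Gamma$ with product
$$\gamma*\delta=\exp\Big(\sum_j t_j\,\omega_j(\gamma,\delta)\Big)\,\gamma\delta. \tag{1.1}$$

**Lemma 1.2.** *A formal deformation with surjective Kodaira–Spencer map is complete.*

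*Proof.* Suppose that a given deformation agrees with a specialization of $\mathcal A$ modulo $t^k$. The difference of the two products in degree $k$ is a Hochschild cocycle. Changing the substitution in degree $k$ makes this cocycle a coboundary, and a linear automorphism congruent to $1$ modulo $t^k$ then removes it. These corrections converge. ∎

Let $Z_\gamma$ be the centralizer of $\gamma\in\Gamma$. The Hochschild cohomology of $\mathbb C\Gamma$ is the cohomology of $\Gamma$ with coefficients in $\mathbb C\Gamma$ under conjugation. All our groups are of type $FP_\infty$, so cohomology commutes with direct sums. This gives the centralizer decomposition (compare [Bu])
$$HH^i(\mathbb C\Gamma)=\bigoplus_{[\gamma]}H^i(\Gamma,\mathbb C[\Gamma/Z_\gamma]), \tag{1.3}$$
where the sum is over conjugacy classes. The image of the Kodaira–Spencer map of (1.1) is the summand for $\gamma=1$.

Write $H^Z_*$ for the Borel equivariant homology of a group $Z$, and $\operatorname{hd}Z$ for its homological dimension over $\mathbb C$. The following facts are standard [Br, Chapters VII and VIII].

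**Lemma 1.4.**

(a) *Let a virtually torsion free group $Z$ act properly and cocompactly on a contractible $n$-manifold $\bar Y$ with corners, and let $\varepsilon$ be the orientation character. For every $\mathbb CZ$-module $M$,*
$$H^i(Z,M\otimes\varepsilon)\cong H^Z_{n-i}(\bar Y,\partial\bar Y;M).$$

(b) *Let $Z$ act on a simplicial pair $(\Delta,\Delta')$. If $\dim\sigma+\operatorname{hd}\operatorname{Stab}_Z(\sigma)<N$ for every simplex $\sigma$ outside $\Delta'$, then $H^Z_j(\Delta,\Delta')=0$ for $j\ge N$.*

Part (a) is Poincaré–Lefschetz duality for a torsion free normal subgroup of finite index, followed by taking invariants. Part (b) follows from the spectral sequence of the filtration by skeleta.

By an *equivalence* we mean an equivariant map which is a homotopy equivalence. Let $\Gamma$ be virtually torsion free. A *model* for $\Gamma$ consists of

- a contractible smooth $n$-manifold $\bar X$ with corners, on which $\Gamma$ acts properly, cocompactly and preserving orientation, and
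- a simplicial $\Gamma$-complex $\Delta$, possibly empty, with an equivalence $\partial\bar X\to\Delta$.

Let $X$ be the interior of $\bar X$, and let $\Delta^\gamma$ be the fixed set of $\gamma$ in the realization of $\Delta$. We require that each $\gamma\in\Gamma$ be assigned one of the following two types.

(P) The set $\Delta^\gamma$ is contractible.

(S) There is a contractible manifold $\bar X_\gamma$ with corners, a proper cocompact action of $Z_\gamma$ on it, and an equivalence $\partial\bar X_\gamma\to\Delta^\gamma$.

Elements of finite order must have type (S), with $\bar X_\gamma$ the fixed set in $\bar X$ and with the equivalence given by restriction. For $\gamma$ of type (S), let $c(\gamma)=n-\dim\bar X_\gamma$, and let $\varepsilon_\gamma$ be the orientation character of $Z_\gamma$ on $\bar X_\gamma$. The model has *range* $m$ if
$$H_j^{Z_\gamma}(\Delta,\Delta^\gamma)=0\qquad\text{for all }\gamma\in\Gamma\text{ and all } j\ge n-m. \tag{1.5}$$

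**Theorem 1.6.** *Suppose that $\Gamma$ has a model of range $m$.*

(a) *For $i<m$,*
$$HH^i(\mathbb C\Gamma)\cong\bigoplus_{[\gamma]\text{ of type (S)}}H^{i-c(\gamma)}(Z_\gamma,\varepsilon_\gamma).$$

*Assume further that $m\ge3$, that $\Gamma$ acts faithfully on $X$, and that $c(\gamma)\ge3$ for every $\gamma$ of type (S) and infinite order.*

(b) *Let $d$ be the number of conjugacy classes of elements $\gamma$ of finite order with $c(\gamma)=2$ and $\varepsilon_\gamma=1$. Then $\dim HH^2(\mathbb C\Gamma)=b+d$. The summand of (1.3) in degree two for such a $\gamma$ is spanned by the Poincaré dual of its fixed set.*

(c) *If $d=0$, then the twisted group algebra is complete. If also $b=0$, then $\mathbb C\Gamma$ is rigid.*

*Proof.* (a) Fix $\gamma$ and put $Z=Z_\gamma$. Let $K$ be the cone on $\Delta$, which is a point if $\Delta$ is empty. By Lemma 1.4a and Shapiro's lemma in homology,
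$$H^i(\Gamma,\mathbb C[\Gamma/Z])\cong H^Z_{n-i}(\bar X,\partial\bar X)\cong H^Z_{n-i}(K,\Delta).$$
The triple $(K,\Delta,\Delta^\gamma)$ gives an exact sequence
$$H^Z_{n-i}(\Delta,\Delta^\gamma)\to H^Z_{n-i}(K,\Delta^\gamma)\to H^Z_{n-i}(K,\Delta)\to H^Z_{n-i-1}(\Delta,\Delta^\gamma).$$
For $i<m$ the outer terms vanish by (1.5). In type (P), the group $H^Z_{n-i}(K,\Delta^\gamma)$ is zero. In type (S), it is $H^Z_{n-i}(\bar X_\gamma,\partial\bar X_\gamma)$, and by Lemma 1.4a this is $H^{i-c(\gamma)}(Z,\varepsilon_\gamma)$.

(b) Let $\gamma\ne1$ have finite order. Then $c(\gamma)\ne0$ since the action is faithful, and $c(\gamma)\ne1$ since $\gamma$ preserves orientation. So the only terms in degree two are $H^2(\Gamma,\mathbb C)$ and the groups $H^0(Z_\gamma,\varepsilon_\gamma)$ with $c(\gamma)=2$. For $\gamma$ of finite order, the isomorphism in (a) is induced by the inclusion $(\bar X_\gamma,\partial\bar X_\gamma)\subseteq(\bar X,\partial\bar X)$. Hence the generator is the image of the fundamental class of $\bar X_\gamma$.

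(c) This follows from (b) and Lemma 1.2. ∎

Now suppose that $X$ is a complex manifold and that $\Gamma$ acts faithfully and holomorphically. A *mirror* is a complex hypersurface $Y$ which is the fixed set of an element of $\Gamma$. Its pointwise stabilizer $\Gamma_Y$ is cyclic, of order $n_Y$ say. The setwise stabilizer of $Y$ preserves rotation angles about $Y$, so it equals $Z_\gamma$ for each $\gamma\ne1$ in $\Gamma_Y$. Thus $d=\sum(n_Y-1)$, summed over the orbits of mirrors.

Let $X^\circ$ be the set of points with trivial stabilizer, let $B=\pi_1(X^\circ/\Gamma)$, and let $T_Y\in B$ be a small loop about the image of $Y$. The *Hecke algebra* of the orbifold $X/\Gamma$ is the quotient of $\mathbb CB[[\tau]]$ by the closed ideal generated by the relations
$$\prod_{j=1}^{n_Y}\big(T_Y-e^{2\pi\sqrt{-1}\,j/n_Y}e^{\tau_{Y,j}}\big)=0, \tag{1.7}$$
one for each orbit of mirrors. The same definition applies to the quotient of any connected complex manifold $M$ by a finite group of automorphisms. Etingof's theorem [Et] states that, if $\pi_2(M)\otimes\mathbb Q=0$, then the Hecke algebra is a formal deformation of the group algebra of the orbifold fundamental group.

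**Theorem 1.8.** *Keep the hypotheses of Theorem 1.6b, and suppose that $\Gamma$ acts holomorphically on $X$. Then the twisted group algebra and the Hecke algebra are specializations of a single formal deformation of $\mathbb C\Gamma$, whose Kodaira–Spencer map is surjective. In particular, $\mathbb C\Gamma$ has a complete deformation with $b+d$ parameters, and none with fewer.*

We call the family constructed in the proof the *twisted Hecke algebra*.

*Proof.* We first compute the Kodaira–Spencer map of the Hecke algebra. Let $\mathcal M$ be the set of mirrors. The kernel of $B\to\Gamma$ is $\pi_1(X^\circ)$. Since $X$ is contractible, the abelianization of this kernel is $\mathbb Z[\mathcal M]$, with $Y$ corresponding to $T_Y^{n_Y}$. Let $e\in H^2(\Gamma,\mathbb Z[\mathcal M])$ be the class of the resulting extension of $\Gamma$. Up to sign, $e$ is the primary obstruction to pushing equivariant two-cells off the mirrors. Its components are therefore the Poincaré duals of the mirrors.

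To first order, (1.7) reads $T_Y^{n_Y}=1+a(Y)$, where
$$a(Y)=n_Y\sum_j\tau_{Y,j}\,e_j$$
and the $e_j$ are the primitive idempotents of $\mathbb C\Gamma_Y$. Extend $a$ to an equivariant map $\mathbb Z[\mathcal M]\to\mathbb C\Gamma$. Multiplying lifts to $B$ of elements of $\Gamma$ shows that the class of the first order deformation is $a_*(e)$. The element $a(Y)\in\mathbb C\Gamma_Y$ is arbitrary. So, by Theorem 1.6b, these classes span $HH^2(\mathbb C\Gamma)$ modulo $H^2(\Gamma,\mathbb C)$.

It remains to combine the two families. The rational cohomology of the space $X/\Gamma$ is that of $\Gamma$. Choose a continuous $\Gamma$-invariant map $f\colon X\to(\mathbb P^N)^b$ such that the hyperplane classes pull back to a basis of $H^2(\Gamma,\mathbb C)$. For small $\eta>0$, let
$$X'=\{(x,v)\in X\times(\mathbb C^{N+1}\setminus0)^b\ \mid\ \operatorname{dist}([v],f(x))<\eta\}.$$
This is a complex manifold on which $\Gamma$ acts through the first factor. It is a principal $(\mathbb C^\times)^b$-bundle over a bundle of open balls over $X$. Hence $X'/\Gamma$ is the quotient of an aspherical complex manifold by a finite group. Its orbifold fundamental group $\tilde\Gamma$ is the central extension of $\Gamma$ by $\mathbb Z^b$ defined by the chosen classes. Its mirrors are the preimages of the mirrors in $X$.

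By Etingof's theorem, the Hecke algebra $\mathcal H$ of $X'/\Gamma$ is a formal deformation of $\mathbb C\tilde\Gamma$. The loops $z_1,\dots,z_b$ in the fibre $(\mathbb C^\times)^b$ are central in $\mathcal H$, and $\mathbb C\tilde\Gamma$ is free over $\mathbb C[z_1^{\pm1},\dots,z_b^{\pm1}]$. So the completion of $\mathcal H$ at $z_j=1$ is a formal deformation of $\mathbb C\Gamma$ with parameters $\tau$ and $t_j=\log z_j$. At $\tau=0$ it is (1.1), and at $t=0$ it is the Hecke algebra of $X/\Gamma$.

Its Kodaira–Spencer map is therefore surjective. Restrict to a linear space of parameters on which this map is bijective, and apply Lemma 1.2. Since every class in $HH^2(\mathbb C\Gamma)$ is realized by a deformation, no complete family has fewer parameters. ∎

## 2. The classification for mapping class groups

Let $S$ be an oriented surface of genus $g$ with $s$ punctures, and assume that its complexity $\xi=3g-3+s$ is at least $2$. Let $\Gamma=\operatorname{Mod}(S)$ be its mapping class group, which may permute the punctures.

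A *curve* is an isotopy class of essential nonperipheral simple closed curves. Two curves are *disjoint* if their intersection number is zero, so a curve is disjoint from itself. A *multicurve* is a nonempty set of pairwise disjoint curves. The multicurves are the simplices of the curve complex $\Delta$, which has dimension $\xi-1$. A set of curves *fills* if no curve is disjoint from all of its members.

We shall use the following known facts.

**Lemma 2.1.**

(a) [Iv], [JW] *The thick part $\bar X$ of Teichmüller space is a contractible manifold with corners, of dimension $n=2\xi$, on which $\Gamma$ acts properly and cocompactly. Its closed boundary faces are contractible and have nerve $\Delta$.*

(b) [FM] *If a nonempty set $F$ of curves does not fill, then the essential boundary of the subsurface it spans is a multicurve $\partial F$, which depends equivariantly on $F$. It is disjoint from $F$, and from every curve which is disjoint from $F$. If $F$ fills, then a finite subset fills, and that subset has finite stabilizer.*

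(c) [BLM], [FM] *An element $\gamma$ of infinite order is either pseudo-Anosov or reducible. In the first case it preserves no multicurve, and $Z_\gamma$ acts properly and cocompactly on a line. In the second case it preserves a multicurve, its canonical reduction system, which is disjoint from every multicurve preserved by $\gamma$.*

An invariant partition of unity gives the equivalence $\partial\bar X\to\Delta$. If $\gamma$ has finite order, its fixed set is the Teichmüller space of the orbifold $S/\langle\gamma\rangle$. Its boundary faces are contractible and are indexed by the $\gamma$-invariant multicurves, so $\partial\bar X_\gamma\to\Delta^\gamma$ is an equivalence.

A pseudo-Anosov element has type (S), with $c(\gamma)=n-1$. A reducible element of infinite order has type (P), since $\Delta^\gamma$ contracts linearly to the barycentre of the canonical reduction system. Thus $(\bar X,\Delta)$ is a model for $\Gamma$, and $\Gamma$ acts holomorphically on its interior.

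**Proposition 2.2.** *This model has range $\xi$.*

*Proof.* Fix $\gamma$. For a $\gamma$-invariant multicurve $\mu$, let $\Delta(\mu)$ be the full subcomplex spanned by the curves disjoint from $\mu$. Let $\Delta'$ be the union of all the $\Delta(\mu)$. It is $Z_\gamma$-stable and contains $\Delta^\gamma$.

Consider an intersection $I=\Delta(\mu_1)\cap\dots\cap\Delta(\mu_k)$, and put $F=\mu_1\cup\dots\cup\mu_k$. If $I$ is nonempty, then $F$ does not fill. By Lemma 2.1b, the union of $\partial F$ with any simplex of $I$ is again a simplex of $I$. Since $\partial F$ is $\gamma$-invariant, the linear contraction of $I$ to its barycentre commutes with $\gamma$. Hence $I$ and $I\cap\Delta^\gamma$ are either both empty or both contractible.

The Mayer–Vietoris spectral sequence now shows that $\Delta^\gamma\to\Delta'$ is an isomorphism on homology. So
$$H_j^{Z_\gamma}(\Delta,\Delta^\gamma)\cong H_j^{Z_\gamma}(\Delta,\Delta').$$

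Let $\sigma$ be a simplex outside $\Delta'$, and let $F=\bigcup_{k\in\mathbb Z}\gamma^k\sigma$. Then $F$ fills, since otherwise $\partial F$ would be $\gamma$-invariant and $\sigma$ would lie in $\Delta(\partial F)$. The stabilizer of $\sigma$ in $Z_\gamma$ preserves each $\gamma^k\sigma$, so it is finite by Lemma 2.1b. Since $\dim\sigma<\xi=n-\xi$, Lemma 1.4b gives (1.5). ∎

**Lemma 2.3.** *Let $\gamma\ne1$ have finite order.*

(a) $c(\gamma)\ge2g-4+s$.

(b) *Suppose that $\xi\ge3$ and $(g,s)\ne(2,0)$. Then $c(\gamma)\ge2$, with equality exactly for the involutions in Table 1. Each row of the table is one conjugacy class.*

| $(g,s)$ | Involution with quotient a sphere |
|---|---|
| $(0,6)$ | interchanges three pairs of punctures |
| $(1,3)$ | fixes one puncture and interchanges the other two |
| $(1,4)$ | interchanges two pairs of punctures |
| $(2,1)$ | fixes the puncture |
| $(2,2)$ | interchanges the two punctures |
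| $(3,0)$ | the hyperelliptic involution |

**Table 1.** Complex reflections in mapping class groups.

*Proof.* Passing to a power of $\gamma$ cannot increase $c(\gamma)$, so first assume that $\gamma$ has prime order $p$. Suppose that it has $r$ fixed points on the closed surface, of which $s_0$ are punctures. Suppose also that it has $s_1$ free orbits of punctures and that the quotient has genus $h$.

The fixed set has complex dimension $\xi'=3h-3+r+s_1$. The Riemann–Hurwitz formula $2g-2=p(2h-2)+(p-1)r$ gives
$$\xi=p\,\xi'+\tfrac{p-3}{2}\,r+s_0 .$$
If $p\ge3$, then $c(\gamma)=2(\xi-\xi')\ge4\xi/3$. This exceeds $2g-4+s$, and it is at least $4$ when $\xi\ge3$. If $p=2$, then $r=2g+2-4h$, and so
$$c(\gamma)=2(g-2+h+s_0+s_1).$$
Since $s=s_0+2s_1$, this proves (a).

Under the assumptions of (b), the equation $g+h+s_0+s_1=2$ has no solution, and the solutions of $g+h+s_0+s_1=3$ are the rows of Table 1. In each row $h=0$. A double cover of the sphere is determined by its branch set, so each row is a single conjugacy class.

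Finally, suppose that $\gamma$ has composite order and $c(\gamma)=2$. Then it has the same fixed set as a power which appears in the table. It would therefore induce a nontrivial automorphism of a general sphere with $\xi+2\ge5$ marked points, and there is none. ∎

**Theorem 2.4.** *Let $\Gamma$ be the mapping class group of a surface of genus $g$ with $s$ punctures, with $\xi=3g-3+s\ge2$.*

(a) *For $i<\xi$,*
$$HH^i(\mathbb C\Gamma)\cong\bigoplus_{[\gamma]\text{ of finite order}}H^{i-c(\gamma)}(Z_\gamma,\mathbb C).$$
*In particular, $HH^i(\mathbb C\Gamma)=H^i(\Gamma,\mathbb C)$ for $i<2g-4+s$.*

(b) *If $\xi\ge3$ and $(g,s)$ is neither $(2,0)$ nor an entry of Table 1, then every formal deformation of $\mathbb C\Gamma$ is a specialization of the twisted group algebra.*

(c) *If $(g,s)$ is in Table 1, then $\dim HH^2(\mathbb C\Gamma)=b+1$, and the twisted Hecke algebra is complete.*

(d) *If $(g,s)=(2,0)$, then $\mathbb C\Gamma$ is the product of a rigid algebra and the group algebra for $(g,s)=(0,6)$. It has a complete deformation with one parameter.*

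*Proof.* Part (a) follows from Theorem 1.6a, Proposition 2.2 and Lemma 2.3a. The characters $\varepsilon_\gamma$ are trivial because the action is holomorphic. Pseudo-Anosov elements do not contribute because $n-1\ge\xi$.

In (b) and (c) the action is faithful by Lemma 2.3b. These parts then follow from Theorems 1.6 and 1.8.

For (d), let $\iota$ be the hyperelliptic involution. It is central, and $\Gamma/\langle\iota\rangle$ is the mapping class group of the sphere with six punctures [FM]. Both groups have $b=0$. The elements of $\Gamma$ with $c=0$ are $1$ and $\iota$, and those with $c=2$ are the lifts of the involutions in the first row of Table 1.

On a curve $y^2=q(x^2)$ these lifts are $(x,y)\mapsto(-x,\pm y)$. Both are involutions with quotient a torus, so they form one conjugacy class. Hence $\dim HH^2(\mathbb C\Gamma)=1$ by (a). The direct factor $\mathbb C[\Gamma/\langle\iota\rangle]$ accounts for this dimension by (c), and so the other factor has $HH^2=0$. ∎

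## 3. The classification for lattices

Let $G$ be a connected semisimple Lie group with trivial centre and no compact factors. Let $X$ be its symmetric space, of dimension $n$, and let $\Gamma$ be an irreducible lattice in $G$. Call $G$ *small* if it is one of
$$PSL_2(\mathbb R),\qquad PSL_2(\mathbb C),\qquad PSL_2(\mathbb R)\times PSL_2(\mathbb R),\qquad PSL_3(\mathbb R).$$

For a semisimple element $\gamma$, let $X_\gamma\subseteq X$ be the set of points of minimal displacement. It is totally geodesic, and it is the symmetric space of the centralizer of $\gamma$ in $G$ [Eb]. In the models below, the elements of type (S) are the semisimple elements, and $c(\gamma)$ is the codimension of $X_\gamma$.

We need a theorem of Berndt and Olmos and a classification due to Onishchik. Both can be found in [BO].

**Lemma 3.1.** *Suppose that $X$ is irreducible, and let $Y$ be a proper totally geodesic submanifold.*

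(a) *The codimension of $Y$ is at least the rank of $X$.*

(b) *If the codimension is $1$, then $X$ is a real hyperbolic space. If it is $2$, then $G$ is locally isomorphic to $SO(k,1)$, $SU(k,1)$, $SO(k,2)$ or $SL_3(\mathbb R)$.*

### 3A. *Cocompact lattices and lattices of rank one*

**Proposition 3.2.**

(a) *A cocompact lattice has a model of range $m$ for every $m$.*

(b) *A noncocompact lattice in a group of real rank one has a model of range $n-1$.*

*Proof.* (a) Take $\bar X=X$ and let $\Delta$ be empty. Every element $\gamma$ is semisimple, and $Z_\gamma$ acts cocompactly on $X_\gamma$.

(b) Obtain $\bar X$ by removing an invariant family of open horoballs with disjoint closures, and let $\Delta$ be the discrete set of cusps. A parabolic element fixes exactly one cusp, so it has type (P). A loxodromic element fixes no cusp, and its centralizer is cocompact on its axis. The fixed set of an elliptic element in $\bar X$ is $X_\gamma$ with the horoballs at the fixed cusps removed. Thus we have a model.

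If $\gamma$ moves a cusp, then the stabilizer of that cusp in $Z_\gamma$ fixes two cusps, and so is finite. By Lemma 1.4b, $H_j^{Z_\gamma}(\Delta,\Delta^\gamma)=0$ for $j\ge1$. ∎

### 3B. *Noncocompact lattices of higher rank*

In this case, Margulis' theorem [Ma] shows that $\Gamma\subset\mathbf G(\mathbb Q)$ is arithmetic, where $\mathbf G$ is a connected $\mathbb Q$-simple adjoint group with $\mathbf G(\mathbb R)^\circ=G$.

Let $\bar X$ be the Borel–Serre bordification [BS], and let $\Delta$ be the rational Tits building. The simplices $\sigma_P$ of $\Delta$ correspond to the proper rational parabolic subgroups $P$. The boundary face of $P$ is $X/A_P$, where $A_P\cong\mathbb R^{\dim\sigma_P+1}$ acts by the geodesic action. The group $\Gamma$ preserves types, so $\Delta^\gamma$ is the subcomplex of those $P$ which contain $\gamma$.

Suppose that $\gamma$ has finite order. Its fixed set in the face of $P$ is empty if $\gamma\notin P$, and is the contractible space $X_\gamma/A_P$ if $\gamma\in P$. So the nerve map $\partial\bar X\to\Delta$ is an equivalence on the fixed sets of $\gamma$.

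For elements of infinite order we use the following results of Curtis, Lehrer and Tits [CLT].

- If $\gamma$ is not semisimple, then $\Delta^\gamma$ is contractible.
- If $\gamma$ is semisimple, with connected centralizer $\mathbf H$, then $\Delta^\gamma$ is the join of the Tits building of $\mathbf H$ with the sphere of directions in its $\mathbb Q$-split centre.

In the second case, take for $\bar X_\gamma$ the product of the corresponding closed ball with the Borel–Serre bordification for $\mathbf H$. Thus $(\bar X,\Delta)$ is a model for $\Gamma$.

Write $\mathfrak n_P$ for the nilradical of the Lie algebra of $P$, and put
$$k(P,\gamma)=\dim\mathfrak n_P-\dim\mathfrak n_P^{\gamma},\qquad\text{where}\quad \mathfrak n_P^\gamma=\{v\in\mathfrak n_P\mid\operatorname{Ad}(\gamma)v=v\}.$$
If $P\subseteq Q$, then $\mathfrak n_Q\subseteq\mathfrak n_P$, and so $k(P,\gamma)\ge k(Q,\gamma)$.

**Lemma 3.3.** *Let $P$ be a parabolic subgroup of a complex simple group of rank $r$. If $\gamma\notin P$, then $k(P,\gamma)\ge r$.*

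*Proof.* Since $P$ is an intersection of maximal parabolic subgroups, we may assume that it is maximal. Let it correspond to the simple root $\alpha$ and the fundamental coweight $\lambda$. For a coweight $\mu$, let $N(\mu)$ be the set of roots which are positive on $\mu$.

We have $\mathfrak n_P^\gamma\subseteq\mathfrak n_P\cap\operatorname{Ad}(\gamma)\mathfrak n_P$. By the Bruhat decomposition, it is enough to show that
$$|N(\lambda)\setminus N(\mu)|\ge r$$
for every $\mu\ne\lambda$ in the Weyl group orbit of $\lambda$.

First let $\mu=s_\alpha\lambda$. The set $N(\lambda)\setminus N(\mu)$ contains $\alpha$. For each simple root $\beta\ne\alpha$, let $\rho_\beta$ be the sum of the simple roots other than $\alpha$ on the path from $\alpha$ to $\beta$ in the Dynkin diagram. This is a root, and
$$(s_\alpha\rho_\beta)(\lambda)=-\langle\rho_\beta,\alpha^\vee\rangle>0,\qquad (s_\alpha\rho_\beta)(\mu)=\rho_\beta(\lambda)=0 .$$
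This gives $r-1$ further roots in the set.

Any other $\mu$ is reached from $s_\alpha\lambda$ by steps $\nu\mapsto s_\beta\nu$, with $\beta$ simple and $\beta(\nu)>0$. Consider a pair of roots $\{\rho,s_\beta\rho\}$ with $\langle\rho,\beta^\vee\rangle>0$. Since $\beta(\lambda)\ge0$ and $\beta(\nu)>0$, each of the sets $N(\lambda)$ and $N(\nu)$ contains $\rho$ whenever it contains $s_\beta\rho$. Summing over these pairs and over the roots fixed by $s_\beta$ gives
$$|N(\lambda)\cap s_\beta N(\nu)|\le|N(\lambda)\cap N(\nu)|.$$
As $s_\beta N(\nu)=N(s_\beta\nu)$, the lemma follows. ∎

**Proposition 3.4.** *The Borel–Serre model has range equal to the absolute rank of $\mathbf G$. If $G$ is not small, it also has range $3$.*

*Proof.* Fix $\gamma$, and let $D=Z_\gamma\cap P$ be the stabilizer of $\sigma_P$ in $Z_\gamma$. Let $X_P$ be the symmetric space of the Levi quotient of $P$ modulo its $\mathbb Q$-split centre, so that
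$$n=\dim\mathfrak n_P+\dim X_P+\dim\sigma_P+1 .$$
The intersection of $D$ with the unipotent radical of $P$ is discrete in $\exp\mathfrak n_P^\gamma$. The quotient of $D$ by this subgroup acts properly on $X_P$. Hence $\operatorname{hd}D\le\dim\mathfrak n_P^\gamma+\dim X_P$, that is,
$$\dim\sigma_P+\operatorname{hd}D<n-k(P,\gamma). \tag{3.5}$$

Suppose that $\gamma\notin P$. The Galois group permutes the simple factors of $\mathbf G$ transitively, so in each factor the component of $\gamma$ lies outside the component of $P$. By Lemma 3.3, $k(P,\gamma)$ is at least the absolute rank of $\mathbf G$. The first statement now follows from (3.5) and Lemma 1.4b.

For the second statement, we may assume that the absolute rank is two. Since $G$ is not small and has real rank two, $\mathbf G$ has type $B_2$ or $G_2$.

If $\mathbf G$ has $\mathbb Q$-rank one, then distinct proper rational parabolic subgroups are opposite. So $\gamma\notin P$ gives $k(P,\gamma)=\dim\mathfrak n_P\ge3$, as required.

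Otherwise $\mathbf G$ is split, and $\Delta$ is a generalized $\ell$-gon with $\ell=4$ or $6$. Let $\Delta'$ be the union of the closed edges which have a vertex fixed by $\gamma$. A path of length less than $\ell$ without backtracking is determined by its ends. Consequently:

- a vertex which is not fixed is adjacent to at most one fixed vertex, so $\Delta'$ deformation retracts onto $\Delta^\gamma$;
- an edge with no fixed vertex has at least one vertex outside $\Delta'$.

So every simplex outside $\Delta'$ has a vertex $Q$ outside $\Delta'$. By (3.5) and Lemma 1.4b, it suffices to show that $k(Q,\gamma)\ge3$ for such a vertex.

Choose an apartment containing $Q$ and $\gamma Q\gamma^{-1}$. Its $2\ell$ vertices lie in the directions of the roots, and $\mathfrak n_Q$ consists of the $\ell-1$ consecutive root spaces centred on $Q$. The two vertices are at a positive even distance. If this distance is at least $4$, then $\mathfrak n_Q\cap\operatorname{Ad}(\gamma)\mathfrak n_Q$ has codimension at least $3$ in $\mathfrak n_Q$, and we are done.

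If the distance is $2$, this intersection has codimension $2$, and it contains a root vector $v$ in the direction of the middle vertex $R$. If $k(Q,\gamma)$ were $2$, then $\gamma$ would fix $v$. It would then lie in the Jacobson–Morozov parabolic subgroup of $v$, which is $R$. This would put $Q$ in $\Delta'$, a contradiction. ∎

### 3C. *The deformations*

**Theorem 3.6.** *Let $\Gamma$ be an irreducible lattice in $G$.*

(a) *$HH^i(\mathbb C\Gamma)=H^i(\Gamma,\mathbb C)$ for all $i$ less than the real rank of $G$.*

(b) *Suppose that $G$ is not small. Let $d$ be the number of conjugacy classes of elements of finite order whose fixed set in $X$ has codimension two and whose centralizer preserves the orientation of that fixed set. Then*
$$\dim HH^2(\mathbb C\Gamma)=\dim H^2(\Gamma,\mathbb C)+d,$$
*and complete deformations of $\mathbb C\Gamma$ are given by Table 2.*

| $G$, up to local isomorphism | Complete deformation |
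|---|---|
| $SU(k,1)$, $k\ge2$ | twisted Hecke algebra |
| $SO(k,2)$, $k\ge3$ | twisted Hecke algebra |
| $SO(k,1)$, $k\ge4$, when $d=0$ | twisted group algebra |
| any other $G$ which is neither small nor $SO(k,1)$ | twisted group algebra |

**Table 2.** Deformations of the group algebras of irreducible lattices.

*Proof.* Let $\gamma\ne1$ be semisimple. Since $\Gamma$ is irreducible, every component $\gamma_j$ of $\gamma$ in a simple factor of $G$ is nontrivial. Its set of minimal displacement is a proper totally geodesic submanifold of the corresponding factor $X_j$ of $X$. The number $c(\gamma)$ is the sum of the codimensions of these submanifolds.

(a) By Lemma 3.1a, $c(\gamma)$ is at least the real rank. By Propositions 3.2 and 3.4, $\Gamma$ has a model of range at least the real rank. Now apply Theorem 1.6a.

(b) By the same propositions, $\Gamma$ has a model of range $3$. Here we use that $n\ge4$ when $G$ is not small. Suppose that $c(\gamma)\le2$.

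If $G$ is not simple, then it has two factors, each contributing codimension one. By Lemma 3.1b, each $X_j$ is a real hyperbolic space. An orientation preserving isometry whose set of minimal displacement is a hyperplane must be a translation of the hyperbolic plane. Thus $G$ is small, contrary to assumption. So $G$ is simple.

If $\gamma$ has infinite order, then its hyperbolic part is nontrivial and determines a proper real parabolic subgroup $P$. The set $X_\gamma$ lies in the parallel set of an axis, which has codimension $\dim G/P$. Hence $\dim G/P\le2$. The only complex flag varieties of dimension one or two are $\mathbb P^1$, $\mathbb P^1\times\mathbb P^1$ and $\mathbb P^2$, so $G$ is again small.

Therefore $\gamma$ has finite order, and Theorem 1.6b gives the formula for $\dim HH^2(\mathbb C\Gamma)$. By Lemma 3.1b, $d=0$ unless $G$ is locally isomorphic to $SO(k,1)$, $SU(k,1)$ or $SO(k,2)$. In the last two cases $X$ is Hermitian and $G$ acts holomorphically. The table now follows from Theorems 1.6c and 1.8. ∎

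## 4. Examples

### 4A. *The groups $PSL_k(\mathbb Z)$*

For $k\ge4$ the real rank is at least three. The Schur multiplier of $SL_k(\mathbb Z)$ is finite [Mi], [vdK], so $H^2(PSL_k(\mathbb Z),\mathbb C)=0$. By Theorem 3.6, the algebra $\mathbb C[PSL_k(\mathbb Z)]$ is rigid.

More generally, the group algebra of an irreducible lattice of real rank at least three is rigid if and only if the second Betti number of the lattice is zero.

### 4B. *Closed surfaces*

For $g\ge3$, the group $H^2(\operatorname{Mod}(S),\mathbb C)$ is one dimensional and is spanned by the Hodge class $\lambda$; see [KS] and the references there. If $g\ge4$, Theorem 2.4b shows that every formal deformation of the group algebra is the twist by a power series multiple of $\lambda$.

If $g=3$, the mirrors are the components of the hyperelliptic locus, and $B$ is the orbifold fundamental group of the moduli space of smooth plane quartics. The Hecke algebra is the quotient of $\mathbb CB[[\tau_1,\tau_2]]$ by the relation
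$$(T+e^{\tau_1})(T-e^{\tau_2})=0 .$$
The class of the hyperelliptic divisor is a nonzero multiple of $\lambda$ [HM]. By the computation in the proof of Theorem 1.8, the Kodaira–Spencer map of this two parameter family is bijective. So this Hecke algebra is already complete.

### 4C. *Closed hyperbolic manifolds*

Let $\Gamma$ be the fundamental group of a closed oriented hyperbolic $k$-manifold. Every $\gamma\ne1$ has $Z_\gamma\cong\mathbb Z$ and $c(\gamma)=k-1$. If $k\ge4$, the twisted group algebra is complete. If $k$ is $2$ or $3$, Theorem 1.6a shows that each nontrivial conjugacy class contributes one dimension to $HH^2(\mathbb C\Gamma)$, which is therefore infinite dimensional. Thus Theorem 3.6b does not extend to all the small groups.
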